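\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Hy}{\mathbb{H}}
\newcommand{\e}{\epsilon}
\newcommand{\Mh}{\widehat M}
\newcommand{\area}{\operatorname{area}}
\newcommand{\gw}{\text{graph width}}
\newcommand{\ga}{\text{Gromov area}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{An elementary comparison of graph width and Gromov area for
hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\tableofcontents

\begin{abstract}
Hoffoss and Maher showed that the graph width of a closed hyperbolic
$3$-manifold, defined by generalized Heegaard splittings, is linearly
related to its Gromov area, defined by level sets of Morse functions
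to graphs. We give an elementary proof of both inequalities. The upper
bound on area keeps the constant $4\pi$, and needs no minimal
surfaces, mean curvature flow or thin position.
\end{abstract}

\section{Introduction}

By Mostow rigidity, every metric invariant of a closed hyperbolic
$3$-manifold is determined by its topology, and it is natural to ask
for estimates which make this explicit. Hoffoss and Maher found such
estimates for the areas of level sets of Morse functions, first for
real valued functions \cite{hm1}, and then for functions to graphs
\cite{hm2}. We reprove the theorem of \cite{hm2} without using any
result from either paper.

Throughout, $M=\Hy^3/\Gamma$ is a closed connected hyperbolic
$3$-manifold. It is orientable, as is implicit in the definitions of
\cite{hm2}.

\subsection{Metric complexity}

Let $X$ be a finite connected trivalent graph. A map $f\colon M\to X$
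is \emph{Morse} if it is an ordinary Morse function over the interior
of each edge, and over a trivalent vertex it is modelled on the map to
the leaf space at a saddle where one level surface splits into two. We
let local extrema map to vertices of valence one, as they do in a leaf
space. (Such a vertex can be removed by prolonging its edge and adding
a loop.) The \emph{area} of $f$ is $\sup_t\area f^{-1}(t)$. The
\emph{Gromov area} of $M$ is the infimum of this number over all $X$
and $f$.

\subsection{Topological complexity}

A \emph{compression body} is built from $H\times I$, where $H$ is a
closed surface, by adding $2$-handles along $H\times 0$ and filling in
the resulting spheres with balls. Its \emph{top boundary} is
$H\times1$, and the rest of its boundary, which is empty for a
handlebody, is its \emph{lower boundary}. A \emph{graph splitting}
\cite{st,sss,hm2} divides $M$ into compression bodies, with the top
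boundaries matched in pairs and the lower boundary components matched
in pairs. Its \emph{width} is the largest genus of a top boundary, and
the \emph{graph width} of $M$ is the least width of a graph splitting.
Passing to components does not increase width, so our compression
bodies are connected.

\subsection{Results}

\begin{theorem}\label{theorem:main}
There is a constant $K>0$ such that every closed hyperbolic
$3$-manifold $M$ satisfies
\[ K\,\gw(M)\le\ga(M)\le4\pi\,\gw(M). \]
\end{theorem}

This is the main theorem of \cite{hm2}, where the right hand
inequality is conditional on a statement of Pitts and Rubinstein about
minimal Heegaard surfaces. Ketover, Liokumovich and Song \cite{kls}
have since proved that statement, but we do not need it. Apart from
textbook $3$-manifold topology \cite{hempel} and differential
topology, we use three classical facts, each stated where it is
needed: the Margulis Lemma, the relative isoperimetric inequality in a
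ball, and the connectivity of triangulations of a surface under flips.

\subsection{Related work}

For the left hand inequality we keep three ideas from \cite{hm1,hm2}:
lift to a cover which maps to a tree, use a Voronoi decomposition at
the Margulis scale, and detect area in small balls which a level set
divides evenly. Our argument replaces the cell splitters, the
equivariant isotopy which separates the polyhedral surfaces, the
capped surfaces, the case of infinite tubes, and the appeal to
Kobayashi and Rieck \cite{kr} for the topology of a Voronoi cell minus
a tube. Surfaces dual to maps to trees go back to Stallings; see
Dunwoody \cite{dunwoody} for the normal surface version. Husz\'ar,
Spreer and Wagner \cite{hsw} also bound graph width by counting the
handles of a triangulation.

The right hand inequality is deduced in \cite{hm2} from thin position
\cite{sss}, the Pitts--Rubinstein statement, and the mean curvature
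flow foliations of Colding and Gabai \cite{cg}.
Section~\ref{section:upper} replaces all three. It begins with the
sweepouts by geodesic triangles which Bachman, Cooper and White
\cite{bcw}, following Canary and Minsky, constructed for Heegaard
splittings, and adapts them to compression bodies. These surfaces are
singular and cross each other. For sweepouts parametrized by an
interval, Chambers and Liokumovich \cite{cl} showed by cut and paste
how to pass to level sets of a Morse function. For graphs we use the
uncrossing argument from the theory of branch-width of Robertson and
Seymour \cite{rs}; see also \cite{lmt}. That argument concerns finite
trees, and we prove the equivariant version which we need.

\subsection{Outline}

In Section~\ref{section:lower} we triangulate $M$. Given a level set,
we record at each vertex the fraction of a small ball which lies on
one side, and interpolate linearly. The surfaces on which these
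fractions equal $\frac12$ are automatically normal, disjoint and
equivariant. They cut the thick part into pieces with few tetrahedra,
and after compressing them inside the Margulis tubes we count
$1$-handles.

In Section~\ref{section:upper} a splitting of width $g$ gives singular
surfaces made of at most $4g$ geodesic triangles, each of area less
than $\pi$. We uncross the regions which these surfaces bound, without
increasing any perimeter, and then smooth.

\section{Gromov area bounds graph width}\label{section:lower}

\begin{theorem}\label{theorem:lower}
There is a constant $K_0$ such that if $M$ has a Morse function
$f\colon M\to X$ of area $A$, then $\gw(M)\le K_0A$.
\end{theorem}

\subsection{Maps to trees}

Given a map $f$ from $M$ to a finite connected graph $X$, let $Y$ be
the universal cover of $X$, and let $\Mh\to M$ be the pullback of
$Y\to X$. The group $G=\pi_1X$ acts freely on $\Mh$ and on the tree
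$Y$. The map $f$ lifts to an equivariant map $\hat f\colon\Mh\to Y$,
whose fibers are copies of those of $f$. Edges of $Y$ are taken with
an orientation, and $\bar e$ is the reverse of $e$.

\begin{proposition}\label{prop:sink}
Select one orientation of each edge of $Y$. Suppose that at most one
selected edge leaves each vertex, and that only finitely many point
away from some given vertex. Then all selected edges point towards a
single vertex.
\end{proposition}

\begin{proof}
Follow selected edges from the given vertex. The path must stop, at a
vertex $v$ which no selected edge leaves. By induction on the distance
from $v$, every other vertex uses its one outgoing edge to go towards
$v$.
\end{proof}

\subsection{Voronoi cells and Margulis tubes}

Let $D(x)=\min\{d(x,\gamma x):1\ne\gamma\in\Gamma\}$, which is a
$2$-Lipschitz function on $\Hy^3$. The Margulis Lemma
\cite[Chapter D]{bp} gives a universal $\mu>0$ such that, for
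$\mu'\le\mu$, the set $\{D<\mu'\}$ is a disjoint union of open round
tubes, one about each axis of an element of translation length less
than $\mu'$. These tubes are convex, and cover solid tori in $M$.

A \emph{geodesic triangulation} of $M$ is the quotient of a
$\Gamma$-invariant triangulation of $\Hy^3$ by geodesic simplices. We
take barycentric coordinates from the hyperboloid model, so that
affine segments are geodesics.

\begin{proposition}\label{prop:triangulation}
There are constants $\e,J>0$ such that every $M$ has a geodesic
triangulation, with simplices of diameter at most $2\e$, and a
function $\lambda\colon M\to[0,1]$, affine on each simplex, with the
following properties.
\begin{enumerate}
\item If $\lambda(y)>0$, then $B(y,8\e)$ is embedded and meets at most
$J$ tetrahedra.
\item For $0<s<1$, the set $\{\lambda\le s\}$ is a disjoint union of
solid tori.
\end{enumerate}
\end{proposition}

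\begin{proof}
Put $\e=\mu/100$. Lift a maximal $\e$-separated subset of $M$ to
$\Hy^3$, and take its Voronoi decomposition. The closed cells, of all
dimensions, are convex, and each $3$-cell lies within $\e$ of its
center. Choose $\mu'\in(\mu/3,\mu/2)$ which is not the minimum of $D$
on any cell, and let $T=\{D<\mu'\}$. A cell which misses $T$ then
misses $\overline T$. A cell which meets $T$ lies in $\{D<\mu\}$, so
it meets only one tube.

Equivariantly choose a point in the relative interior of each cell,
\emph{taking it in $T$ whenever the cell meets $T$}, and form the
barycentric subdivision with these points as vertices. Let $\lambda$
be $0$ at the vertices in $T$ and $1$ at the others.

If $\lambda(y)>0$, then $D(y)\ge\mu'-4\e>22\e$, so $B(y,11\e)$ embeds
in $M$. The Voronoi centers in this ball are therefore $\e$-separated,
and bounded in number. They include the centers of all $3$-cells
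meeting $B(y,8\e)$, and of all their neighbors. This gives (1).

A simplex with no vertex in $T$ lies in a cell whose chosen point is
not in $T$, so it misses $\overline T$. A simplex with all its
vertices in $T$ lies in $T$, by convexity. Now $\{0<\lambda<1\}$ is a
product, fibered by the segments which join the face $\lambda=0$ of a
simplex to the face $\lambda=1$. Each segment starts in $T$ and ends
outside $\overline T$. By convexity it crosses $\partial T$ exactly
once, at a point depending continuously on the segment. Sliding along
the segments carries $\{\lambda\le s\}$ equivariantly onto
$\overline T$, which gives (2).
\end{proof}

\subsection{Bisecting surfaces}

The \emph{pieces} of a closed two-sided surface $S\subset M$ are the
components of $M$ cut open along $S$.

\begin{proposition}\label{prop:surface}
There is a constant $K_1$ with the following property. If
$f\colon M\to X$ is Morse, of area $A$, then $M$ contains a disjoint
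union of solid tori $V$, with exterior $N$, and a closed two-sided
surface $S$ transverse to $\partial N$, such that for each piece $P$
of $S$ the pair $(P\cap N,P\cap\partial N)$ has a triangulation with
at most $K_1A$ tetrahedra.
\end{proposition}

\begin{proof}
Lift the triangulation of Proposition~\ref{prop:triangulation} to
$\Mh$. For a vertex $x$, let $\nu_x$ be the volume measure on the open
ball $B(x,2\e)$, normalized to have mass one. For a point $y$ with
barycentric coordinates $a_i$ in a simplex with vertices $x_i$, put
$\nu_y=\sum a_i\nu_{x_i}$. The density of $\nu_y$ is positive exactly
on a connected open subset of $B(y,4\e)$.

If $t\in Y$ is not a vertex, the null set $\hat f^{-1}(t)$ divides
$\Mh$ into two sides. Define
\[ S_t=\{y\in\Mh:\text{each side of }\hat f^{-1}(t)
   \text{ has $\nu_y$-mass }\tfrac12\}. \]
\emph{The sets $S_t$ are pairwise disjoint.} Indeed, if
$y\in S_t\cap S_{t'}$ with $t\ne t'$, then the two sides which face
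away from each other both have mass $\frac12$. By connectedness the
region between them also has positive mass, which is impossible.

Let $b$ be the volume of a ball of radius $2\e$ in $\Hy^3$. Subdivide
$X$ until the closed star of each vertex is a tree whose preimage in
$M$ has volume at most $b/4$. Equivariantly choose a regular value
$t_e$ inside each edge $e$ of $Y$, so that $S_{t_e}$ contains no
vertex of the triangulation. By disjointness, the last condition
excludes only finitely many points of $X$. Let $u_e(y)$ be the
$\nu_y$-mass of the side of $\hat f^{-1}(t_e)$ towards which $e$
points. This function is affine on each simplex, so
$S_{t_e}=\{u_e=\frac12\}$ is a two-sided normal surface. These
surfaces are disjoint, locally finite and equivariant, so they cover a
closed two-sided surface $S\subset M$. Take $V=\{\lambda\le s\}$,
where $s\in(0,1)$ is not the value of $\lambda$ at a corner of a
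normal disc. Then $S$ is transverse to $\partial N$.

Given a point $y$ on none of the surfaces, select the edges with
$u_e(y)>\frac12$. Proposition~\ref{prop:sink} applies, as $\nu_y$ has
mass one and compact support. So the surfaces cut $\Mh$ into the
regions
\[ P_v=\{y:u_e(y)\le\tfrac12\text{ for all $e$ leaving $v$}\}, \]
where $v$ runs over the vertices of $Y$. As $G$ permutes the vertices
freely, each piece of $S$ is a copy of a component of some $P_v$.
Within a tetrahedron, $P_v\cap\{\lambda\ge s\}$ is a convex polyhedron
cut out by at most four affine inequalities. We triangulate these
polyhedra barycentrically, so it remains to bound the number $n$ of
tetrahedra which meet $P_v\cap\{\lambda\ge s\}$.

Pick a point $y$ of this set in each such tetrahedron. The ball
$B(y,4\e)$ is embedded, and $\nu_y$ has density at most $1/b$. The
preimage of the star of $v$ thus has mass at most $\frac14$, so one of
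the at most three edges leaving $v$ has
$\frac14\le u_e(y)\le\frac12$. Each side of $\hat f^{-1}(t_e)$ then
has volume at least $b/4$ in $B(y,4\e)$.

The relative isoperimetric inequality \cite[\S5.6]{eg} says that a
surface dividing a Euclidean ball into parts of volumes $w\le w'$ has
area at least a constant times $w^{2/3}$. Our balls are uniformly
bilipschitz to Euclidean ones, so $\hat f^{-1}(t_e)\cap B(y,4\e)$ has
area at least a universal $a>0$. By
Proposition~\ref{prop:triangulation}(1), no point lies in more than
$J$ of the $n$ balls. At most three level sets are involved, so
$na\le3JA$.
\end{proof}

\subsection{Bounded handles}

The next result completes the proof of Theorem~\ref{theorem:lower},
with $K_0=12K_1$.

\begin{proposition}\label{prop:handles}
Let $V\subset M$ be a disjoint union of solid tori with exterior $N$,
and let $S$ be a closed two-sided surface transverse to $\partial N$.
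If $(P\cap N,P\cap\partial N)$ has a triangulation with at most $n$
tetrahedra for each piece $P$ of $S$, then $\gw(M)\le12n$.
\end{proposition}

\begin{proof}
Compress $S\cap V$ inside $V$ as far as possible, and delete any
spheres in $V$, innermost first. A compression cuts one piece and adds
a $2$-handle to one piece, and a deletion adds a ball in $V$ to a
piece. Neither joins two pieces which meet $N$, so the hypothesis
still holds. Now $S\cap V$ is two-sided and incompressible in solid
tori. It therefore consists of discs and annuli, and cuts $V$ into
balls and solid tori.

Let $P$ be a piece. The triangulation gives $P\cap N$ a handle
decomposition with at most $6n$ $1$-handles, one for each edge. To
obtain $P$ we attach some of the balls and solid tori $Z$, each along
$\partial Z\cap\partial N$. The rest of $\partial Z$ consists of discs
and annuli. First attach a collar of $\partial Z$ in $Z$. This takes a
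$2$-handle for each disc, and a $1$-handle and a $2$-handle for each
annulus. Then fill in the remainder of $Z$, using at most one
$2$-handle and a $3$-handle. There are no more annuli than boundary
curves of $P\cap\partial N$, so there are at most $6n$. Hence $P$ has
a handle decomposition with at most $12n$ $1$-handles.

If a component of $S$ is a sphere, it bounds a ball in $M$. Delete the
sphere and all of $S$ inside this ball. This discards some pieces and
adds a $3$-handle to another. Repeat until no spheres remain, and
order the handles of each piece by index. The $0$- and $1$-handles
form a handlebody of genus at most $12n$, and the rest of the piece is
a compression body. Together these form a graph splitting.
\end{proof}

\section{Graph width bounds Gromov area}\label{section:upper}

\begin{theorem}\label{theorem:upper}
If $M$ has a graph splitting of width $g$, then $\ga(M)\le4\pi g$.
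\end{theorem}

We work with discrete sweepouts. Divide $M$ into finitely many convex
polyhedra, called \emph{cells}, which are small compared with the
injectivity radius of $M$. They need not meet face to face. A
\emph{face} is a two-dimensional intersection of two cells. For a set
$A$ of cells in a cover of $M$, the \emph{perimeter} $p(A)$ is the
total area of the faces between $A$ and its complement. Checking one
face at a time gives
\begin{equation}\label{eq:perimeter}
p(A\setminus B)+p(B\setminus A)\le p(A)+p(B).
\end{equation}
A vertex of a graph is a \emph{leaf} if it has valence one, and is
\emph{interior} otherwise.

\begin{definition}
A \emph{sweepout} consists of a division of $M$ into cells, a map from
$M$ to a finite connected graph $X$ having an interior vertex, and a
set $A_e$ of cells of $\Mh$, of finite perimeter, for each oriented
edge $e$ of $Y$. We require that $A_{\gamma e}=\gamma A_e$ for
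$\gamma\in G$, that $A_{\bar e}$ is the complement of $A_e$, and the
following.
\begin{enumerate}
\item[(S1)] For each interior vertex $v$, the sets $A_e$ with $e$
leaving $v$ cover $\Mh$.
\item[(S2)] If $e$ ends at a leaf, then $A_e$ contains at most one
cell.
\item[(S3)] For each cell $c$ and vertex $v$, only finitely many edges
$e$ with $c\in A_e$ point away from $v$.
\end{enumerate}
The sweepout is \emph{nested} if each cover in (S1) is a partition. It
has \emph{area at most $W$} if, at each interior vertex, we can omit
one outgoing edge so that the remaining perimeters $p(A_e)$ sum to at
most $W$.
\end{definition}

One should think of $A_e$ as the region ahead of a surface lying over
$e$. Theorem~\ref{theorem:upper} follows from
Propositions~\ref{prop:sweepout}, \ref{prop:uncross} and
\ref{prop:smooth}, which respectively construct a sweepout, make it
nested, and turn it into a Morse function.

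\subsection{Straight surfaces}

Let $\mathcal C$ be the open cone over the hyperboloid model of
$\Hy^3$. It is convex and $\Gamma$-invariant, and radial projection
takes affine simplices in $\mathcal C$ onto geodesic simplices,
possibly degenerate. Given a $\Gamma$-cover of a triangulated space, a
\emph{straight map} is an equivariant map from this cover to
$\mathcal C$ which is affine on each simplex. Such a map may be
prescribed freely on one vertex from each orbit. It induces a map from
the space to $M$, where we measure all areas and diameters. Each
triangle has image of area less than $\pi$.

A one-vertex triangulation of a closed surface of genus $h\ge1$ has
$4h-2$ triangles. Any two such triangulations differ by an isotopy and
finitely many \emph{flips}, each of which exchanges the diagonals of a
square formed by two triangles \cite{hatcher}.

\begin{proposition}\label{prop:sweepout}
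If $M$ has a graph splitting of width $g$, then for every $W>4\pi g$
it has a sweepout of area at most $W$.
\end{proposition}

\begin{proof}
Thicken each component $S$ of the top and lower boundaries to a collar
$S\times I$, so that the compression bodies become disjoint. No $S$ is
a sphere, since $M\ne S^3$. In the first three steps we build an
equivariant map $\Hy^3\to\mathcal C$, and so a map $\Psi\colon M\to M$.
By convexity, $\Psi$ will be homotopic to the identity.

\medskip\noindent\emph{Step 1: compression bodies.}
A compression body $C$ is a boundary connected sum of solid tori and
of products $L_i\times I$, where the $L_i$ are its lower boundary
components. So there is a homotopy equivalence
\[ r\colon C\to\Sigma=L_1\vee\dots\vee L_k\vee S^1\vee\dots\vee S^1 \]
which is the identity on each $L_i$. On the top boundary $H$, it
pinches the connected sum to a wedge and projects each extra torus to
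a circle.

We may take $r|_H$ to be simplicial for one-vertex triangulations. To
see this, write $H$ as a standard polygon, and cut off the word of
each summand by a diagonal. Triangulate each polygon so cut off by a
fan from an end of its diagonal, and triangulate the central polygon,
if there is one, by any diagonals. Collapse the central polygon and
the cutting diagonals to a point, and collapse each fan triangle
containing a cutting diagonal to an edge. This is the pinching map,
and the projection of a two-triangle torus to a circle is also
simplicial.

As $r$ is a homotopy equivalence, the $\Gamma$-cover of $C$ is pulled
back from one of $\Sigma$. Define $\Psi$ on $C$ to be $r$ followed by
a straight map of $\Sigma$. Then $\Psi(C)$ has volume zero, $\Psi$ is
straight for a one-vertex triangulation of each component of
$\partial C$, and the image of the lower boundary has area at most
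$4\pi\sum\text{genus}(L_i)\le4\pi g$.

\medskip\noindent\emph{Step 2: collars.}
Join the triangulations at the two ends of $S\times I$ by flips,
absorbing the isotopy into the product structure. Choose any straight
map for each intermediate triangulation. Two consecutive
triangulations have a common subdivision with at most $4g$ triangles,
obtained by drawing both diagonals of the square. The linear homotopy
between their straight maps stays straight for this subdivision, so
each of its slices has area at most $4\pi g$. Define $\Psi$ on the
collar by concatenating these homotopies.

\medskip\noindent\emph{Step 3: small tetrahedra.}
Fix a small $\delta>0$, and consider one of the linear homotopies.
Subdivide its triangulation until it is simplicial and every triangle
has image of diameter less than $\delta/2$ at all times. Cut the time
interval into $m$ equal parts. This gives layers of prisms, and we
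divide each prism into three tetrahedra using an ordering of the
vertices. Redefine the map to be affine on each tetrahedron, which
leaves it unchanged between layers. For large $m$ the image tetrahedra
have diameter less than $\delta$.

Sweep across the collar one tetrahedron at a time, layer by layer, and
prism by prism within a layer. At any stage the advancing frontier is
contained in the union of three sets: one horizontal triangle from
each prism of the current layer, the vertical walls of that layer, and
the faces of the tetrahedra in the current prism. By uniform
continuity, as $m\to\infty$ their images have areas at most
$4\pi g+o(1)$, $o(1)$ and $O(\delta^2)$. So we may assume that every
frontier has image of area at most $4\pi g+O(\delta^2)$.

\medskip\noindent\emph{Step 4: the sets $A_e$.}
Fix, independently of $\delta$, a division of $M$ into small convex
polyhedra, which we call \emph{chambers}. Cut each chamber along the
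face planes of all nondegenerate image tetrahedra which meet it. The
resulting polyhedra are our cells.

Start with the dual graph of the splitting, to which $M$ maps in the
usual way. It has a vertex for each compression body and an edge for
each collar. Insert in each edge one vertex for each tetrahedron of
the collar, in order, and join each inserted vertex to a new leaf,
which represents that tetrahedron. Call this graph $X$. For an edge
$e$ of $Y$, let $N_e\subset\Mh$ be the union of the compression bodies
and tetrahedra represented ahead of $e$.

The map $\Psi$ has an equivariant lift $\widehat\Psi\colon\Mh\to\Mh$
which is properly homotopic to the identity, and so has degree one.
The compression bodies have null images. Hence each cell lies in the
images of a finite, odd number of tetrahedra. Let $A_e$ be the set of
cells for which an odd number of these tetrahedra are ahead of $e$. As
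tetrahedra sit at leaves, (S1) and (S3) hold, and $A_{\bar e}$ is the
complement of $A_e$.

Up to a null set, $A_e$ is the region over which $\widehat\Psi|_{N_e}$
has odd degree. This degree is locally constant off
$\widehat\Psi(\partial N_e)$, so
$p(A_e)\le\area\widehat\Psi(\partial N_e)$. At an interior compression
body vertex, omit the edge of the top boundary. At an inserted vertex,
omit one of the two edges along the collar. By Steps 1 and 3, the
remaining perimeters sum to at most $4\pi g+O(\delta^2)$.

It remains to arrange (S2). If $e$ ends at a leaf, then $A_e$ is empty
or is a tetrahedron of diameter less than $\delta$. Split such a
tetrahedron into its intersections with the chambers. Then split these
repeatedly in two along the cutting planes, until only single cells
remain. Record the splittings, equivariantly, by a finite tree
attached at the leaf. Each set which arises is convex, so it has
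perimeter $O(\delta^2)$, and the new valences are bounded
independently of $\delta$. For small $\delta$ we obtain a sweepout of
area at most $W$.
\end{proof}

\subsection{Uncrossing}

\begin{proposition}\label{prop:uncross}
If $M$ has a sweepout of area at most $W$, then it has a nested one.
\end{proposition}

\begin{proof}
Keep the graph and the cells fixed, and equivariantly assign a vertex
$o(c)$ of $Y$ to each cell $c$. Call a pair $(c,e)$ \emph{bad} if
$c\in A_e$ and $e$ points away from $o(c)$. Its \emph{weight} is the
number of edges from $o(c)$ to the end of $e$. By (S3) there are
finitely many $G$-orbits of bad pairs. Let $\omega$ be the sum of
their weights, and let $\alpha$ be the sum of $p(A_e)$ over the orbits
of edges.

Among the sweepouts in which no $p(A_e)$ exceeds its original value,
choose one which minimizes $\alpha$, and then $\omega$. This is
possible because there are only finitely many face areas, so $\alpha$
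takes finitely many values, and $\omega$ is a non-negative integer.

Suppose that distinct edges $e$ and $e'$ leave a vertex $v$, and that
$R=A_e\cap A_{e'}$ is non-empty. Each cell of $R$ forms a bad pair
with $e$ or $e'$, and $G$ acts freely on edges, so $R$ is finite.
Consider two moves, each carried out equivariantly: transfer $R$ from
$A_e$ to $A_{\bar e}$, or transfer $R$ from $A_{e'}$ to $A_{\bar e'}$.
Either move gives a sweepout. Indeed, $R$ is still covered at $v$ by
the other edge, the only sets which grow belong to edges ending at
interior vertices, and only finitely many orbits of pairs are
affected.

Each move changes the perimeter on just one orbit of unoriented edges.
By minimality of $\alpha$, neither move lowers this perimeter, so by
\eqref{eq:perimeter} both preserve it. Now let $c\in R$, and let $d$
be the distance from $o(c)$ to $v$. Transferring $c$ changes $\omega$
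by $-(d+1)$ if the edge points away from $o(c)$, and by $+d$
otherwise. At most one of $e$ and $e'$ points towards $o(c)$. So the
changes in $\omega$ under the two moves have negative sum, and one
move lowers $\omega$, a contradiction.
\end{proof}

\subsection{Smoothing}

We first show that area near a finite union of segments may be
ignored.

\begin{proposition}\label{prop:squeeze}
Let $E\subset M$ be a finite union of embedded geodesic segments, and
let $\eta>0$. Then $E$ has an open neighborhood $U$ such that every
Morse function $f$ of finite area from $M$ to a graph satisfies
\[ \ga(M)\le(1+\eta)\sup_t\area(f^{-1}(t)\setminus U). \]
\end{proposition}

\begin{proof}
Call a smooth map $\psi\colon M\to M$ a \emph{squeeze} of $E$ if it is
a $C^1$ limit of diffeomorphisms and has rank at most one near $E$. We
claim that there are squeezes which move points arbitrarily little and
have Lipschitz constant arbitrarily close to $1$.

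For one segment, use cylindrical coordinates about a slightly longer
segment, with metric $\cosh^2r\,dz^2+dr^2+\sinh^2r\,d\theta^2$. Let
$\chi(z)$ be a cutoff function equal to $1$ near the original segment.
Let $\kappa(r)$ be non-increasing, equal to $1$ near $0$ and to $0$
for $r\ge\delta$, with $|r\kappa'|\le\delta$. Such a function exists
because $\int_0^\delta dr/r$ diverges. Replacing $r$ by
$(1-\tau\chi(z)\kappa(r))r$ is a diffeomorphism for $0\le\tau<1$. For
$\tau=1$ it is a $(1+O(\delta))$-Lipschitz squeeze which moves points
by at most $\delta$. If $\psi'$ squeezes $E'$, and $\psi''$ squeezes
$E''$ and moves points sufficiently little, then $\psi'\circ\psi''$
squeezes $E'\cup E''$. The claim follows by induction.

Choose a squeeze $\psi=\lim\psi_j$ which multiplies areas by at most
$1+\eta$, and let $U$ be a neighborhood of $E$ on which it has rank at
most one. The Morse functions $f\circ\psi_j^{-1}$ have level sets
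$\psi_j(f^{-1}(t))$. Their areas are at most
$(1+\eta)\area(f^{-1}(t)\setminus U)+o(1)$, uniformly in $t$.
\end{proof}

\begin{proposition}\label{prop:smooth}
If $M$ has a nested sweepout of area at most $W$, then $\ga(M)\le W$.
\end{proposition}

\begin{proof}
For a cell $c$, select the edges $e$ with $c\in A_e$. By
Proposition~\ref{prop:sink} they all point towards a vertex $\phi(c)$.
This vertex is a leaf by (S1), and $\phi$ is injective by (S2). A face
$\Phi=c\cap c'$ contributes to $p(A_e)$ exactly when $e$ lies on the
path $[\phi(c),\phi(c')]$. In a partition, each perimeter is at most
the sum of the others, so $p(A_e)\le W$ for every $e$. In particular
$\area\partial c\le W$ for every cell.

Let $E$ be the union of the boundaries of the faces, fix $\eta>0$, and
take $U$ from Proposition~\ref{prop:squeeze}. It suffices to build
Morse functions whose level sets have area at most $W+o(1)$ outside
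$U$. All choices below are equivariant.

\medskip\noindent\emph{Balls and plates.}
View a cell $c$ in the Klein model, and let $\beta_c$ be the product
of affine functions, positive inside $c$, which define its sides. As
$\log\beta_c$ has negative definite Hessian, the only critical point
of $\beta_c$ inside $c$ is a non-degenerate maximum. Its other
positive level sets are convex spheres, of area at most
$\area\partial c\le W$. For small $s>0$, let $B_c$ be the ball
$\{\beta_c\ge s\}\subset c$.

In the interior of each face $\Phi=c\cap c'$, choose a smooth closed
disc $\Phi'$ whose interior contains $\Phi\setminus U$. The segments
normal to $\Phi'$ which run from $B_c$ to $B_{c'}$ form a \emph{plate}
$\Phi'\times I$. As $s\to0$, its parametrization converges in $C^1$ to
the projection onto $\Phi'$. For small $s$ the plates are disjoint,
and the balls and plates cover the complement of $U$.

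\medskip\noindent\emph{Cutting.}
Map each ball $B_c$ to $\phi(c)$, and map each plate onto
$[\phi(c),\phi(c')]$ linearly in its $I$ coordinate. Since $Y$ is
contractible and $G$ acts freely, this extends to an equivariant map
$\Mh\to Y$, which we may take transverse to the midpoints of the
edges. Cut $\Mh$ along the preimages of the midpoints and along the
spheres $\partial B_c$. Apart from the balls, this leaves a compact
manifold $P_v$ for each vertex $v$. A plate whose path contains $v$
meets $P_v$ in one slab, which we write as $\Phi'\times[-1,1]$, and
the other plates miss $P_v$.

\medskip\noindent\emph{Morse functions.}
Define $f_v$ to be $1$ on the part of $\partial P_v$ over the omitted
edge at $v$, or over the only edge if $v$ is a leaf, and $0$ on the
rest of $\partial P_v$. On a slab with end values $0$ and $1$, let
$f_v$ be linear in the second coordinate. On any other slab both end
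values are $0$, and we put $f_v(x,z)=(1-z^2)\ell(x)$, where
$\ell\colon\Phi'\to(0,1)$ is a fixed function without critical points.
There are no critical points so far, so $f_v$ extends to a Morse
function on $P_v$ which is regular along the boundary, has interior
values in $(0,1)$, and has distinct critical values.

If a slab has $k$ ends of value $0$, then a level set meets each of
its vertical segments at most $k$ times. The level set therefore has
area at most $k\area\Phi+o(1)$ in the slab, uniformly as $s\to0$. For
an interior vertex, the sum of $k\area\Phi$ over the slabs is exactly
the sum of $p(A_e)$ over the outgoing edges which were not omitted.
For a leaf it is $\area\partial c$ or zero. So every level set of
$f_v$ has area at most $W+o(1)$ outside $U$.

Near a cutting surface, the level sets on either side are normal
graphs converging smoothly to it. In a very thin collar, interpolate
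these graphs to equidistant surfaces. This makes the two sides fit
smoothly, at an arbitrarily small cost in area. The components of the
level sets of the $f_v$ and $\beta_c$ now descend to a singular
foliation of $M$ with compact leaves, each containing at most one
Morse singularity. Its leaf space is a finite graph, with vertices of
valence one at the extrema and of valence three at the saddles where a
leaf splits. The quotient map is the required Morse function.
\end{proof}

This proves Theorem~\ref{theorem:upper}. Together with
Theorem~\ref{theorem:lower}, it gives Theorem~\ref{theorem:main}, with
$K=1/K_0$.

\begin{thebibliography}{BCW04}

\bibitem[BCW04]{bcw} D. Bachman, D. Cooper and M. E. White,
\emph{Large embedded balls and Heegaard genus in negative curvature},
Algebr. Geom. Topol. \textbf{4} (2004), 31--47.

\bibitem[BP92]{bp} R. Benedetti and C. Petronio, \emph{Lectures on
hyperbolic geometry}, Springer, 1992.

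\bibitem[CL20]{cl} G. R. Chambers and Y. Liokumovich, \emph{Existence
of minimal hypersurfaces in complete manifolds of finite volume},
Invent. Math. \textbf{219} (2020), 179--217.

\bibitem[CG18]{cg} T. H. Colding and D. Gabai, \emph{Effective
finiteness of irreducible Heegaard splittings of non-Haken
$3$-manifolds}, Duke Math. J. \textbf{167} (2018), 2793--2832.

\bibitem[Dun85]{dunwoody} M. J. Dunwoody, \emph{The accessibility of
finitely presented groups}, Invent. Math. \textbf{81} (1985),
449--457.

\bibitem[EG92]{eg} L. C. Evans and R. F. Gariepy, \emph{Measure theory
and fine properties of functions}, CRC Press, 1992.

\bibitem[Hat91]{hatcher} A. Hatcher, \emph{On triangulations of
surfaces}, Topology Appl. \textbf{40} (1991), 189--194.

\bibitem[Hem76]{hempel} J. Hempel, \emph{$3$-Manifolds}, Ann. of Math.
Studies 86, Princeton University Press, 1976.

\bibitem[HM16]{hm1} D. Hoffoss and J. Maher, \emph{Morse area and
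Scharlemann--Thompson width for hyperbolic $3$-manifolds}, Pacific J.
Math. \textbf{281} (2016), 83--102.

\bibitem[HM17]{hm2} D. Hoffoss and J. Maher, \emph{Morse functions to
graphs and topological complexity for hyperbolic $3$-manifolds},
arXiv:1708.04140.

\bibitem[HSW17]{hsw} K. Husz\'ar, J. Spreer and U. Wagner, \emph{On
the treewidth of triangulated $3$-manifolds}, arXiv:1712.00434.

\bibitem[KLS19]{kls} D. Ketover, Y. Liokumovich and A. Song, \emph{On
the existence of minimal Heegaard surfaces}, arXiv:1911.07161.

\bibitem[KR11]{kr} T. Kobayashi and Y. Rieck, \emph{A linear bound on
the tetrahedral number of manifolds of bounded volume (after
J\o rgensen and Thurston)}, Contemp. Math. \textbf{560} (2011),
27--42.

\bibitem[LMT09]{lmt} L. Lyaudet, F. Mazoit and S. Thomass\'e,
\emph{Partitions versus sets: a case of duality}, arXiv:0903.2100.

\bibitem[RS91]{rs} N. Robertson and P. D. Seymour, \emph{Graph minors.
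X. Obstructions to tree-decomposition}, J. Combin. Theory Ser. B
\textbf{52} (1991), 153--190.

\bibitem[SSS16]{sss} T. Saito, M. Scharlemann and J. Schultens,
\emph{Lecture notes on generalized Heegaard splittings}, World
Scientific, 2016.

\bibitem[ST94]{st} M. Scharlemann and A. Thompson, \emph{Thin position
for $3$-manifolds}, Contemp. Math. \textbf{164} (1994), 231--238.

\end{thebibliography}

\end{document}
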